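\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\slashed D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Rea}{Re}
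\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exc}{Exc}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Coupled Dirac-harmonic maps in higher dimensions]
{Coupled Dirac-harmonic maps from all closed spin manifolds of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jost and Zhu proved that every conformal class on a spin two-torus
carries coupled Dirac-harmonic maps into every closed nonflat surface.
We prove the corresponding statement for every closed spin manifold of
dimension at least three, with no condition on its topology, conformal
class, or spin structure. More precisely, any metric can be changed
conformally inside an arbitrarily small ball so that it admits any
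prescribed finite number of coupled solutions into a given closed
nonflat surface. In dimensions congruent to three modulo four, and for
metrics without harmonic spinors, we obtain a coupled solution into
every closed nonflat manifold of any dimension. The proof minimizes a
weighted superquadratic energy among maps at which the kernel of the
twisted Dirac operator jumps. The Lagrange multiplier gives the spinor,
and the weight gives the conformal factor.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed Riemannian spin manifold and $(N,h)$ a
Riemannian manifold. A Dirac-harmonic map, in the sense of Chen, Jost,
Li, and Wang \cite{CJLW}, is a critical point of
\[
 \mathcal L_g(\phi,\Psi)=\frac12\int_M
 \bigl(|d\phi|^2+\langle\Psi,\D^\phi\Psi\rangle\bigr)\,d\mathrm{vol}_g ,
\]
where $\phi:M\to N$ and $\Psi$ is a section of
$\Sigma M\otimes_\RR\phi^*TN$. Equivalently,
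\begin{equation}\label{eq:DH}
 \D^\phi\Psi=0,\qquad \tau_g(\phi)=\cR(\phi,\Psi).
\end{equation}
The solution is \emph{coupled} if $\tau_g(\phi)\not\equiv0$. Since $\cR$
is linear in the curvature of $h$, this requires a nonflat target.

Index theory produces many uncoupled solutions \cite{AG}. Ammann
\cite{Ammann} showed that coupled ones occur only where
$\dim\ker\D^\phi$ jumps, and asked whether they exist on closed sources
at all. B\'ek\'esi \cite{Bekesi} and Jost--Zhu \cite{JZ1} independently
showed that they do. The main theorem of \cite{JZ1} gives null-homotopic
coupled solutions of unbounded energy from every Riemannian spin
two-torus into every closed nonflat surface. The sequel \cite{JZ2}
determines the homotopy classes that occur for oriented targets. In
dimension at least three, the only closed examples we know of are those
of \cite{Bekesi}. Their source is a Riemannian product $S^1\times M'$,
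where $M'$ has harmonic spinors obeying a pointwise norm condition.

In dimension two, $\mathcal L_g$ is conformally invariant, so the theorem
of \cite{JZ1} is a statement about every conformal class on the torus.
Some hypothesis on the source is needed there, because all solutions
from $S^2$ to $S^2$ are uncoupled \cite{Yang}. We show that from
dimension three on no such hypothesis is needed.

\begin{theorem}[Nonflat surface targets]\label{thm:main}
Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension
$m\ge3$, and let $\cO\subset M$ be a nonempty open set. Let $(N,h)$ be a
closed surface whose Gaussian curvature is not identically zero. For
every integer $J\ge1$ and every $\varepsilon>0$, there are a smooth
metric $\widetilde g$, conformal to $g$ and equal to $g$ outside $\cO$,
and smooth Dirac-harmonic maps
$(\phi_a,\Psi_a):(M,\widetilde g)\to(N,h)$, $1\le a\le J$, such that
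\begin{equation}\label{eq:conclusions}
 \tau_{\widetilde g}(\phi_a)\not\equiv0,\qquad
 \diam\phi_a(M)<\varepsilon,\qquad
 \int_M|d\phi_a|^m_{\widetilde g}\,d\mathrm{vol}_{\widetilde g}
 >\varepsilon^{-1}.
\end{equation}
No two of the maps $\phi_a$ differ by an isometry of $N$.
\end{theorem}

For small $\varepsilon$ the maps are null-homotopic. The integral in
\eqref{eq:conclusions} is the conformally invariant energy, so its size
is not an effect of rescaling. The source may be simply connected, may
have harmonic spinors, and may have nonzero index. The target need not
be orientable.

In a quarter of all source dimensions we can also let the target be
arbitrary.

\begin{theorem}[Targets of any dimension]\label{thm:general}
Let $(M,g)$ and $\cO$ be as in Theorem~\ref{thm:main}. Suppose that
$m\equiv3\pmod4$ and that $g$ has no nonzero harmonic spinors. Then the
conclusion of Theorem~\ref{thm:main}, with $J=1$, holds for every closed
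nonflat Riemannian manifold $(N,h)$.
\end{theorem}

\begin{corollary}\label{cor:targets}
Let $(M,g)$ and $\cO$ be as in Theorem~\ref{thm:main}. In each of the
following cases, some metric equal to $g$ outside $\cO$ admits a
null-homotopic coupled Dirac-harmonic map into $(N,h)$.
\begin{enumerate}
\item[(a)] $N$ is a nonflat locally symmetric space, or it admits a
totally geodesic isometric immersion of a closed nonflat surface. In
this case the metric can be chosen conformal to $g$.
\item[(b)] $m\equiv3\pmod4$, and $N$ is closed and nonflat.
\end{enumerate}
\end{corollary}

In dimension at least three the conformal factor matters, and we do not
prescribe it inside $\cO$: it depends on $h$, $J$, and $\varepsilon$.
We do not prove existence for every fixed metric or in nontrivial
homotopy classes. Unlike \cite{JZ1}, we do not claim that the tension is
nowhere zero.

The proof has three parts. First, we find one-forms
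$\alpha_1,\dots,\alpha_r$ such that the kernel of
$D+\ii\sum b_j\alpha_j\cdot$ jumps transversally at some $b\in\RR^r$.
This is easy for general matrix potentials, and rapidly oscillating
one-forms imitate such potentials when $m\ge3$. Second, we build a
weighted energy for which all maps of bounded energy have small image
and have pullback connection weakly close to the span of the
$\alpha_j$. Third, we minimize this energy among the maps at which the
kernel jumps. Transversality gives a Lagrange multiplier that is the
current of a single harmonic spinor. The minimizer is not harmonic,
because it is nonconstant and has small image.

\medskip\noindent\textbf{Related work.}
Obtaining the spinor from the Lagrange multiplier of a kernel constraint
is the method of \cite{JZ1,JZ2}, where the kernel is known explicitly.
Absorbing the weight of a superquadratic energy into a conformal factor
is due to Eells--Ferreira \cite{EF}, who treated harmonic maps. Abelian
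zero modes in odd-dimensional Euclidean spaces were found in
\cite{LY,DM}. Our oscillation argument is modeled on the generation of
Lie brackets by fast controls \cite{SL}. That thin, highly conducting
fibers create nonlocal constraints in dimension three is known from
homogenization theory; see \cite{CS}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains conventions and perturbation theory.
Sections~\ref{sec:jumps} and~\ref{sec:weights} construct the one-forms
and the energy. Section~\ref{sec:min} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:higher} treats higher-dimensional targets.

\section{Conventions and preliminary facts}\label{sec:prelim}

After shrinking $\cO$, we identify it with a Euclidean ball by a chart
defined near its closure. Fix $x_0\notin\cO$ and an integer $p>m$, and
put $n=\dim N$. Let $D$ be the Dirac operator of $g$ on the complex
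spinor bundle $\Sigma$. We identify vectors with one-forms. Clifford
multiplication is skew-adjoint, with $e\cdot e=-|e|^2$. Round brackets
$(\,\cdot\,,\,\cdot\,)$ denote the $L^2$ product. As in \cite{JZ1},
\[
 h(\cR(\phi,\Psi),X)=\frac12\sum_a
 \Rea\langle e_a\cdot R(X,d\phi(e_a))\Psi,\Psi\rangle .
\]
We use weak unique continuation \cite{Aronszajn}: if $V$ is smooth, a
nonzero solution of $(D+V)\xi=0$ on a connected manifold does not vanish
on any nonempty open set.

\begin{lemma}[Conformal covariance]\label{lem:conformal}
Suppose that $w>0$, $\phi$, and $\Psi$ are smooth, with
\[
 \D^\phi\Psi=0,\qquad \diver(w\,d\phi)=\cR(\phi,\Psi).
\]
Then $\phi$ and a rescaling of $\Psi$ solve \eqref{eq:DH} for
$\widetilde g=w^{2/(m-2)}g$, and
$\tau_{\widetilde g}(\phi)=w^{-m/(m-2)}\diver(w\,d\phi)$.
\end{lemma}

\begin{proof}
Write $\widetilde g=e^{2u}g$ and $\widetilde\Psi=e^{-(m-1)u/2}\Psi$, under
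the usual identification of spinor bundles. Conformal covariance of the
Dirac operator \cite{LM} gives
\[
 \mathcal L_{\widetilde g}(\phi,\widetilde\Psi)=\frac12\int_M
 \bigl(w|d\phi|^2+\langle\Psi,\D^\phi\Psi\rangle\bigr)\,d\mathrm{vol}_g .
\]
The hypotheses are the Euler--Lagrange equations of the right side.
\end{proof}

\subsection{Maps with small image}
A \emph{framed map} is a map $\phi\in W^{1,2p}(M,N)$ together with an
orthonormal basis of $T_yN$, where $y=\phi(x_0)$. Suppose that $\phi(M)$
lies in a small ball about $y$. Let $z$ denote both the normal
coordinates at $y$ and the coordinate expression of $\phi$, and let
$Y=\sum z^a\partial_a$. In the radially parallel frame, the Levi-Civita
connection is an $\mathfrak{so}(n)$-valued form $\Gamma$ with
\begin{equation}\label{eq:gauge}
 \Gamma(Y)=0,\qquad \Gamma=\tfrac12R_y(z,dz)+O(|z|^2|dz|).
\end{equation}
Set $\bA_\phi=\phi^*\Gamma$, so that $\D^\phi=D+\bA_\phi\cdot$ on
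$\Sigma\otimes\CC^n$.

Varying $\phi$ in a direction $X$, with the frame fixed, changes
$\bA_\phi$ by $\delta_X\bA=R(X,d\phi)+\nabla(\Gamma(X))$. The last term
acts as the commutator of $\D^\phi$ with $\Gamma(X)$. Hence
\begin{equation}\label{eq:force}
 (\delta_X\bA\cdot\Psi,\Psi)=2\int_Mh(\cR(\phi,\Psi),X)
 \qquad\text{if }\D^\phi\Psi=0 .
\end{equation}
Let $\phi_s$, $0\le s\le1$, be the map with coordinates $sz$, and put
$\dot\bA_\phi=\delta_Y\bA$. By \eqref{eq:gauge}, for any function $f$,
\begin{equation}\label{eq:radial}
 \delta_{fY}\bA=f\dot\bA_\phi,\quad
 \dot\bA_\phi=2\bA_\phi+O(|z|^2|dz|),\quad
 \bA_{\phi_s}=s^2\bA_\phi+O(|z|^2|dz|).
\end{equation}
Convexity of the squared distance on a small ball gives
\begin{equation}\label{eq:shrink}
 s\,\partial_s|d\phi_s|^2\ge|d\phi_s|^2 .
\end{equation}

If $n=2$, then $\bA_\phi=A_\phi\mathsf J$, where $A_\phi$ is a real
one-form and $\mathsf J$ is the rotation of $\RR^2$ by $\pi/2$. Fix a unit
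vector $Z\in\CC^2$ with $\mathsf JZ=\ii Z$. Then
$\D^\phi(\xi\otimes Z)=(D+\ii A_\phi\cdot)\xi\otimes Z$. Changing the basis
of $T_yN$ changes $A_\phi$ at most by a sign.

\subsection{Weak perturbations of Dirac operators}
A \emph{potential} is a Hermitian endomorphism field $V$ of class $L^p$.
We associate with it a Fredholm operator $T=D+V:H^1\to L^2$ as follows.
If $m$ is odd, $T$ acts on $\Sigma$ or on $\Sigma\otimes\CC^n$ and is
self-adjoint. If $m$ is even, we require $V$ to exchange the half-spinor
bundles, and $T$ is the part that maps $\Sigma^+$ to $\Sigma^-$. We label
these bundles so that the index $d$ of $T$ is nonnegative. We call $T$
\emph{singular} if it is not surjective, and identify $\coker T$ with the
orthogonal complement of its range.

Write $T_k\weak T=D+V$ if
\[
 T_k=D+V_k+S_k,\qquad V_k\weak V\text{ in }L^p,\qquad
 \|S_k\|_{H^1\to L^2}\to0 .
\]
Here $V_k$ need not be Hermitian, but for odd $m$ we require $T_k$ to be
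symmetric.

Fix $T_0$, with kernel $\cK$ and cokernel $\cC$, and let $\mathring T$ be
the compression of $T$ to a map $\cK^\perp\to\cC^\perp$. If $\mathring T$
is invertible, each $\kappa\in\cK$ has a unique lift
$\xi\in\kappa+\cK^\perp$ with $T\xi\in\cC$. Setting $E(T)\kappa=T\xi$
defines the Schur complement $E(T)\in\Hom(\cK,\cC)$. Its kernel and
cokernel are isomorphic to those of $T$. It is Hermitian for odd $m$,
and $E(T_0)=0$. Differentiating $T\xi=E\kappa$ along a family gives
\begin{equation}\label{eq:compression}
 (\dot E\kappa,\zeta)=(\dot T\xi,\zeta)\qquad(\zeta\in\coker T).
\end{equation}
Put $p_*=2p/(p-2)$, so that $H^1\subset L^{p_*}$ compactly.

\begin{lemma}\label{lem:weak}
Suppose that $T_k\weak T$.
\begin{enumerate}
\item[(a)] If $\mathring T$ is invertible, then for large $k$ the
$\mathring T_k$ have uniformly bounded inverses, and $E(T_k)\to E(T)$.
In particular, if all $T_k$ are singular, then so is $T$.
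\item[(b)] If $S_k=0$, any $L^2$-unit elements of $\ker T_k$ subconverge
in $L^{p_*}$ to a unit element of $\ker T$. The same holds for cokernels.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi_k\weak\xi$ in $H^1$, then $\xi_k\to\xi$ in $L^{p_*}$. So
$V_k\xi_k\weak V\xi$ in $L^2$, and this convergence is strong if $\xi=0$.
Suppose that $\xi_k\perp\cK$, $\|\xi_k\|_{H^1}=1$, and
$\mathring T_k\xi_k\to0$. Every weak limit is then annihilated by
$\mathring T$, hence is zero. The elliptic estimate for $D$ gives
$\xi_k\to0$ in $H^1$, a contradiction. As $\mathring T_k$ has index zero,
it is invertible with uniform bounds. The lifts of $\kappa$ therefore
converge weakly in $H^1$, and $E(T_k)\to E(T)$. The last assertion of (a)
is the case $T_0=T$, $\cC=0$. For (b), the elliptic estimate and
interpolation bound the elements in $H^1$, and we pass to the limit in
the equation or in its adjoint.
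\end{proof}

From now on let $r=1$ if $m$ is odd and $r=2(d+1)$ if $m$ is even.
Consider a smooth family $T(b)$, $b\in\RR^r$. A singular parameter $b$
is a \emph{crossing} if the following holds.
\begin{itemize}
\item For odd $m$: $(T'(b)\xi,\xi)<0$ for every nonzero $\xi\in\ker T(b)$.
\item For even $m$: $\coker T(b)$ is spanned by one element $\zeta$, and
no nonzero $\xi\in\ker T(b)$ satisfies
$\Rea(\partial_jT(b)\xi,\zeta)=0$ for all $j$.
\end{itemize}
Take $T_0=T(b)$. By \eqref{eq:compression}, these conditions say that
$E'$ is negative definite, or that $dE:\RR^r\to\Hom(\cK,\cC)$ is an
isomorphism, respectively. So a crossing is isolated among singular
parameters. A \emph{window} is a compact set $I\subset\RR^r$ that
contains a singular parameter and in which all singular parameters are
interior points and crossings.

\begin{lemma}[Persistence of windows]\label{lem:window}
Let $I$ be a window for $T$. Let $T_k(b)$ be continuous families with
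$T_k(b_k)\weak T(b)$ whenever $b_k\to b$. For large $k$, the family $T_k$
has a singular parameter in $I$. If the first two $b$-derivatives of
$T_k$ are locally uniformly bounded as operators $H^1\to L^2$, then $I$
is a window for $T_k$ for large $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weak}, singular parameters of $T_k$ in $I$ accumulate
only at the finitely many crossings of $T$, and near each crossing
$E(T_k(b))\to E(T(b))$ uniformly. For odd $m$ the limit passes from
positive to negative definite. For even $m$ it has a nondegenerate zero.
The intermediate value theorem, or Brouwer degree, gives a singular
parameter of $T_k$. Under the additional hypothesis the maps
$E(T_k(\cdot))$ are bounded in $C^2$, so they converge in $C^1$. By
\eqref{eq:compression}, all singular parameters of $T_k$ in $I$ are then
crossings.
\end{proof}

\section{Kernel jumps for abelian connections}\label{sec:jumps}

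A \emph{step system} consists of finitely many disjoint closed Euclidean
cubes $Q\subset\cO$. Each has a type $j\in\{1,\dots,r\}$ and a nonconstant
linear function $t_Q$ that is constant on one face. The associated
one-forms are
\[
 \alpha_j=\sum_{Q\text{ of type }j}\mathbf 1_Q\,dt_Q .
\]

\begin{proposition}\label{prop:jumps}
For every $J$ there is a step system such that
\begin{equation}\label{eq:family}
 T(b)=D+\ii\sum_jb_j\alpha_j\cdot
\end{equation}
has pairwise disjoint windows $I_1,\dots,I_J\subset(0,\infty)^r$. If $m$
is odd and $\ker D=0$, we may also require a window of the form $[0,b']$.
\end{proposition}

\subsection{Oscillating potentials}
For odd $\ell\le m$, let $\cV_\ell$ consist of the potentials
$\ii^{(\ell+1)/2}\omega\cdot$, where $\omega$ is a smooth real $\ell$-form
with compact support in $\cO$. Their sum $\cV$ is the space of all smooth
potentials on $\Sigma$ with compact support in $\cO$. For odd $m$, the
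scalar potentials form $\cV_m$. Given a coordinate function $t$ on $\cO$
and $U,U'\in\cV$, define
\[
 [U,U']_t=\frac{U'\,dt\cdot U-U\,dt\cdot U'}{2|dt|^2}\in\cV .
\]

\begin{lemma}\label{lem:oscillate}
Let $V,U,U'$ be polynomial maps $\RR^r\to\cV$. Every window for
$D+V+[U,U']_t$ is, for large $k$, a window for
\[
 D+V+\sqrt k\,U_k,\qquad U_k=U\cos kt+U'\sin kt .
\]
\end{lemma}

\begin{proof}
Put
\[
 C_k=|dt|^{-2}\,dt\cdot(U\sin kt-U'\cos kt),\qquad P_k=1+k^{-1/2}C_k .
\]
For large $k$, the field $P_k$ is invertible, and it preserves chirality
when $m$ is even. Since $dt\cdot dt=-|dt|^2$,
\[
 D(C_k\xi)=-kU_k\xi+O(|\xi|+|\nabla\xi|).
\]
The terms of size $\sqrt k$ therefore cancel, and
\[
 P_k^*(D+V+\sqrt k\,U_k)P_k=D+V+U_kC_k+S_k,\qquad
 \|S_k\|_{H^1\to L^2}=O(k^{-1/2}).
\]
The fields $U_kC_k$ are bounded and converge weakly to their mean over a
period, which is $[U,U']_t$. The same bounds hold for $b$-derivatives,
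locally uniformly in $b$. So Lemma~\ref{lem:window} applies to the
family on the left. Multiplication by $P_k$ and $P_k^*$ changes neither
the singular parameters nor the crossings, since terms containing a
derivative of $P_k$ vanish when paired between kernel and cokernel.
\end{proof}

Let $\cA_0$ be the space of linear maps $\RR^r\to\cV_1$. Inductively, let
$\cA_{l+1}$ be spanned by $\cA_l$ and all brackets $[U,U']_t$ of its
members. Each $\cA_l$ is a module over $C^\infty(M)$. Put
$\cA=\bigcup_l\cA_l$.

\begin{lemma}\label{lem:algebra}
Finitely many windows for $D+V$, with $V\in\cA$, are also windows for
$D+V_0$, for some $V_0\in\cA_0$. Moreover,
\begin{equation}\label{eq:monomials}
 b_1^{2\mu+(\ell-1)/2}\,b_j\,\cV_\ell\subset\cA
 \qquad(\mu=0,1,2,\dots;\ 1\le j\le r).
\end{equation}
\end{lemma}

\begin{proof}
A member of $\cA_{l+1}$ is a member of $\cA_l$ plus finitely many
brackets. Lemma~\ref{lem:oscillate} replaces these brackets, one at a
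time, by members of $\cA_l$. Induction gives the first assertion.

For the second, take an orthonormal coframe with $e_1=dt/|dt|$. We use
the Clifford identities
\begin{align*}
 [\ii e_2,\ \ii^{(\ell+1)/2}e_3\cdots e_{\ell+2}]_t
 &=\pm|dt|^{-1}\,\ii^{(\ell+3)/2}e_1\cdots e_{\ell+2}
 \qquad(\ell+2\le m),\\
 [\ii e_2,\ e_1e_2e_3]_t&=-|dt|^{-1}\,\ii e_3 ,
\end{align*}
with the first entry multiplied by $b_1$ and both entries multiplied by
cutoff functions. Let $P$ be a real polynomial in $b$. Every coordinate
monomial of degree $\ell+2$ is a multiple of $e_1\wedge\dots\wedge
e_{\ell+2}$ for such a coframe. So the first identity shows that
$P\cV_\ell\subset\cA$ implies $b_1P\cV_{\ell+2}\subset\cA$. The one-forms
orthogonal to $dx^1$ and those orthogonal to $dx^2$ together span all
one-forms. So the second shows that $P\cV_3\subset\cA$ implies
$b_1P\cV_1\subset\cA$. Starting from $b_j\cV_1\subset\cA_0$, we obtain
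\eqref{eq:monomials}.
\end{proof}

\subsection{Jumps for general potentials}

\begin{lemma}\label{lem:even}
If $m$ is even, there is $V_*\in\cV$ with $\dim\coker(D+V_*)=1$.
\end{lemma}

\begin{proof}
Here a potential is an arbitrary section of $\Hom(\Sigma^+,\Sigma^-)$.

\step{Step 1: A bounded potential with nonzero cokernel.}
Choose more than $\dim\ker(D|_{\Sigma^+})$ points $x_l\in\cO$. There are
$\sigma_l\in\Sigma^+_{x_l}$, not all zero, such that
$\sum\sigma_l\delta_{x_l}$ annihilates this kernel. Thus
$D\zeta=\sum\sigma_l\delta_{x_l}$ has a distributional solution $\zeta$ in
$\Sigma^-$. Near a point with $\sigma_l\ne0$, it is asymptotic to a
nonzero multiple of $|x|^{-m}x\cdot\sigma_l$, so it has no zeros in a
punctured neighborhood. Inside small balls about these points, replace
$\zeta$ by a smooth extension transverse to the zero section.

For $m\ge6$, the real rank $2^{m/2}$ of $\Sigma^-$ exceeds $m$, so there
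are no zeros in the balls. For $m=4$ there are finitely many
nondegenerate zeros. In that case the linear spinors
$\sum c_ax^ae_a\cdot\sigma$, where $0\ne\sigma\in\Sigma^+$ and
$c=(1,1,-1,-1)$ or $(1,1,1,-3)$, are harmonic and nondegenerate, with
opposite orientations. Since $GL^+(4,\RR)$ is connected, we can modify
$\zeta$ near each zero, without creating new zeros, so that its linear
part is one of these. In all cases $|D\zeta|\le C|\zeta|$ in the balls and
$D\zeta=0$ elsewhere. Define
\[
 V^*=-|\zeta|^{-2}\langle\,\cdot\,,\zeta\rangle D\zeta
\]
in the balls, and $V=0$ outside. Then $V$ is bounded, is smooth except at
finitely many points, and $\zeta\in\coker(D+V)$.

\step{Step 2: Smoothing.}
Take $T_0=D+V$. By unique continuation, no nonzero $\xi\in\cK$ satisfies
$(U\xi,\zeta)=0$ for all $U\in\cV$. Hence
\begin{equation}\label{eq:row}
 \cV\longrightarrow\cK^*,\qquad U\longmapsto(U\,\cdot\,,\zeta),
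 \qquad\text{is surjective.}
\end{equation}
By \eqref{eq:compression} and the implicit function theorem, any
$V'\in\cV$ close to $V$ in $L^p$ can be corrected by some $U\in\cV$ so
that the row $(E(D+V'+U)\,\cdot\,,\zeta)$ vanishes. Then $D+V'+U$ is
singular.

\step{Step 3: Reducing the cokernel.}
Choose $V_*\in\cV$ whose cokernel has the smallest positive dimension
$c$, and suppose that $c\ge2$. Take $T_0=D+V_*$ and $0\ne\zeta\in\cC$.
Again \eqref{eq:row} holds. Choose a complex subspace $\mathcal U$, of
dimension $\dim\cK=c+d$, on which that map is an isomorphism. The map
$U\mapsto E(T_0+U)$ is holomorphic on $\mathcal U$ near $0$, and has an
isolated zero at $0$. The nonsurjective $c\times(c+d)$ matrices form an
irreducible variety of codimension $d+1$. Its preimage thus has dimension
at least $c-1\ge1$ at $0$. So for some small $U$, the matrix $E(T_0+U)$ is
nonzero and not surjective. This contradicts the minimality of $c$.
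\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}]
We first find a member of $\cA$ with the required windows.

Let $m$ be odd, and fix a nonzero real $\psi\in C_c^\infty(\cO)$. By unique
continuation, every singular parameter of $D-s\psi^2$ is a crossing. So
$T_0=D-s_0\psi^2$ is invertible for some $s_0>0$. A parameter $s>s_0$ is
singular exactly when $(s-s_0)^{-1}$ is an eigenvalue of the compact
self-adjoint operator $\psi T_0^{-1}\psi$. For $\sigma$ compactly supported
in $\{\psi\ne0\}$, the quadratic form of this operator at
$\psi^{-1}T_0\sigma$ equals $(T_0\sigma,\sigma)$. This is positive for
$\sigma=e^{\ii kt}\sigma_0$, if $\ii\,dt\cdot\sigma_0=|dt|\sigma_0\not\equiv0$
and $k$ is large. Using disjoint supports, we obtain infinitely many
positive eigenvalues. Thus $D-b^{(m+1)/2}\psi^2$ has infinitely many
positive singular parameters, all of them crossings, and it has the
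required windows. Its potential lies in $\cA$ by \eqref{eq:monomials}.

Let $m$ be even, and take $V_*$ from Lemma~\ref{lem:even}. By
\eqref{eq:row}, there are $U_1,\dots,U_r\in\cV$ whose images form a real
basis of $\cK^*$. Apply Hermite interpolation in the variable $b_1^2$, in
each degree $\ell$ separately. By \eqref{eq:monomials}, this gives
$V\in\cA$ with $V=V_*$ and $\partial_jV=U_j$ at the points $(a,0,\dots,0)$,
$1\le a\le J$. These points are crossings, and small balls about them are
windows. A linear change of parameters moves the windows into
$(0,\infty)^r$.

In both cases, Lemma~\ref{lem:algebra} now gives the same windows for a
family \eqref{eq:family} with smooth $\alpha_j$. Divide $\cO$ into small
cells, and each cell into $r$ parts of equal volume. On the $j$th part,
take the constant form equal to $r\alpha_j$ at one point of the cell. If
this form is nonzero, exhaust the part, up to a small fraction of its
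volume, by finitely many disjoint cubes adapted to it. As the cells and
the fraction shrink, we obtain step systems whose forms are uniformly
bounded and converge weakly to the $\alpha_j$. Apply
Lemma~\ref{lem:window} once more.
\end{proof}

\section{Weights that control the pullback connection}\label{sec:weights}

Fix a step system and a smooth convex function $F$ on $[0,\infty)$ with
$F(s)=s$ for $s\le1$ and $F(s)=s^p$ for large $s$. The target $N$ is closed
and of any dimension. We will choose numbers $k=k_\nu\to\infty$ and smooth
functions $\chi=\chi_\nu:M\to[0,1]$, equal to $1$ near $M\setminus\cO$, and
set
\begin{equation}\label{eq:energy}
 \cF_{\nu,\Theta}(\phi)=\int_M(1+\Theta\chi)\,F\bigl(|d\phi|^2/k\bigr).
\end{equation}

\begin{proposition}\label{prop:weights}
One can choose $k_\nu$, $\chi_\nu$, and $\Theta_\nu\ge1$ with the following
properties.
\begin{enumerate}
\item[(a)] Let $\phi_\nu$ be framed maps with
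$\cF_{\nu,\Theta_\nu}(\phi_\nu)$ bounded. Then $\diam\phi_\nu(M)\to0$, the
functions $|z||dz|$ are bounded in $L^p$, and along a subsequence
\[
 \bA_{\phi_\nu}\weak\sum_jB_j\alpha_j\quad\text{in }L^p,
 \qquad B_j\in\mathfrak{so}(n)\text{ constant}.
\]
\item[(b)] Fix $y\in N$, an orthonormal basis of $T_yN$, and
$e,e'\in T_yN$. For $b$ in any bounded set and large $\nu$, there are
framed maps $\phi_{\nu,b}$, continuous in $b$, with
$|d\phi_{\nu,b}|^2\le Ck_\nu$ and with $d\phi_{\nu,b}=0$ where $\chi_\nu>0$.
If $b_\nu\to b$, then
$\bA_{\phi_{\nu,b_\nu}}\weak\sum_jb_jR(e,e')\alpha_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants $C$ are independent of $\nu$ and $k$. Distances in $\cO$ are
Euclidean.

\step{Step 1: Sheets and arcs.}
For $0\le l<\nu$, put
\[
 S_l=\Bigl[\frac l\nu,\frac{l+1/2}\nu\Bigr]+\ZZ,\qquad
 \gamma_l=\Bigl(\cos\frac{2\pi l}\nu-1,\ \sin\frac{2\pi l}\nu\Bigr).
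\]
Let $\gamma:\RR\to\RR^2$ be the $1$-periodic function that equals $\gamma_l$
on $S_l$ and is affine on the gaps. It is $4\pi$-Lipschitz. In a cube $Q$,
we call the components of $\{kt_Q\in S_l\}$ the \emph{sheets of phase $l$}.

For each type $j$ and each $1\le l<\nu$, choose a smooth embedded arc
$\Lambda_{jl}\subset\cO$ that misses the cubes of other types and meets each
cube of type $j$ in one segment. This segment is to be parallel to the
gradient of $t_Q$ and to join interior points of opposite faces. Since
$m\ge3$, the arcs can be chosen pairwise disjoint. They do not depend on
$k$, which we take so large that $k\ge\nu^2$ and all geometric statements
below hold.

Define $u=(u_1,\dots,u_r):M\to(\RR^2)^r$ in two stages. First let
\[
 u_j=\min\{1,k\dist(\,\cdot\,,\partial Q)\}\,\gamma(kt_Q)
\]
on each cube $Q$ of type $j$, and $u_j=0$ elsewhere. Let
$\gamma_{jl}\in(\RR^2)^r$ have $j$th entry $\gamma_l$ and all other entries
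zero. Then, near $\Lambda_{jl}$, replace $u$ by
$(1-\sigma)u+\sigma\gamma_{jl}$. Here $\sigma$ is a cutoff with
$|d\sigma|\le Ck$ that equals $1$ within distance $1/k$ of the arc and $0$
beyond distance $2/k$. We have $|u|\le C$ and $|du|\le Ck$.

Let $\Omega_{jl}$ be the component of the interior of $\{u=\gamma_{jl}\}$
that contains $\Lambda_{jl}$. Let $\Omega_0$ be the component of the
interior of $\{u=0\}$ that contains $M\setminus\cO$. Let $\mathcal N$ be the
$C/k$-neighborhood of the arcs and of the boundaries of the cubes; we may
assume that its volume is less than $1/\nu$. Because $m\ge3$, thin tubes
about the arcs disconnect neither a sheet nor the complement of the
cubes. In a cube of type $j$, each sheet of phase $l\ge1$ meets
$\Lambda_{jl}$, and each sheet of phase $0$ joins the complement of the
cubes through the side faces. Hence, outside $\mathcal N$:
\begin{itemize}
\item $\Omega_{jl}$ contains the interiors of all sheets of phase $l$ in
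cubes of type $j$;
\item $\Omega_0$ contains the interiors of all sheets of phase $0$, and the
complement of the cubes.
\end{itemize}
In particular, every point of $M$ is within distance $C/k$ of $\Omega_0$.

Choose $\chi$ positive exactly on the union of the sets $\Omega_0$ and
$\Omega_{jl}$, and equal to $1$ near $M\setminus\cO$. For fixed $\nu$ and
$k$, maps with $\cF_{\nu,\Theta}\le\nu$ are bounded in $W^{1,2p}$. As
$\Theta\to\infty$, they subconverge uniformly to maps that are constant on
each of these connected open sets. We can thus choose $\Theta_\nu$ so that
\begin{equation}\label{eq:osc}
 \cF_{\nu,\Theta_\nu}(\phi)\le\nu\quad\Longrightarrow\quad
 \diam\phi(\Omega_0)\le1/k,\quad\diam\phi(\Omega_{jl})\le1/k .
\end{equation}

\step{Step 2: Small amplitude.}
Let $\phi=\phi_\nu$ be as in (a). Then $\|d\phi\|_{2p}\le C\sqrt k$. Put
$\varrho=\dist_h(\phi,\phi(x_0))$. On a ball $B$ of radius $C/k$ that meets
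$\Omega_0$, Morrey's inequality and \eqref{eq:osc} give
\[
 \sup_B\varrho\le k^{-1}+Ck^{-1+m/2p}\|d\phi\|_{L^{2p}(B)} .
\]
Cover $M$ by such balls with bounded overlap. Since $p>m$, we get
$\|\varrho\|_\infty\to0$ and $\|\varrho\|_{2p}\le Ck^{-1/2}$. Thus
$v=\sqrt k\,z$ satisfies
\begin{equation}\label{eq:v}
 \|v\|_{2p}\le C,\qquad\|dv\|_{2p}\le Ck,\qquad
 \Bigl\|\bA_\phi-\frac1{2k}R_y(v,dv)\Bigr\|_p\to0 ,
\end{equation}
where $y=\phi(x_0)$. So $|z||dz|$ and $\bA_\phi$ are bounded in $L^p$, and it
remains to find the distributional limit of $\bA_\phi$. Outside the cubes
this limit is zero, because $|v|\le k^{-1/2}$ on $\Omega_0$ and the volume
of $\mathcal N$ tends to zero.

\step{Step 3: The limit in a cube.}
Let $v_{jl}$ be the value of $v$ at a point of $\Omega_{jl}$, and put
$v_{j0}=0$. Let $\omega_j$ be the $1$-periodic function that equals $v_{jl}$
on $S_l$ and is affine on the gaps. In a cube $Q$ of type $j$, put
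$\bar v=\omega_j(kt_Q)$.

Choose $Q'\subset Q\setminus\mathcal N$ to be a product of a union of full
periods in the $t_Q$-direction with a subset of the cross-section, such
that $|Q\setminus Q'|\to0$. On the sheets in $Q'$ we have
$|v-\bar v|\le Ck^{-1/2}$ by \eqref{eq:osc}. Jensen's inequality across the
gaps, together with \eqref{eq:v} and $k\ge\nu^2$, gives
$\|\omega_j'\|_{L^{2p}(0,1)}\le C$. The gaps have width $O(1/k\nu)$, so the
one-dimensional Poincar\'e inequality gives
$\|v-\bar v\|_{L^{2p}(Q')}\le C/\nu$. Since $v-\bar v$ is bounded in
$L^{2p}(Q)$, it tends to zero in $L^2(Q)$. Now
\[
 R_y(v,dv)-R_y(\bar v,d\bar v)
 =R_y(v-\bar v,dv)-R_y(d\bar v,v-\bar v)+d\bigl(R_y(\bar v,v-\bar v)\bigr).
\]
After division by $k$, the right side tends to zero in distributions on
$Q$. Also $k^{-1}R_y(\bar v,d\bar v)=R_y(\omega_j,\omega_j')(kt_Q)\,dt_Q$.
Along a subsequence, the limit of $\bA_\phi$ on $Q$ is therefore
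$B_j\,dt_Q$, where
\begin{equation}\label{eq:B}
 B_j=\lim_{\nu\to\infty}\frac12\int_0^1R_y(\omega_j,\omega_j')\,ds .
\end{equation}
This matrix depends only on the type of $Q$, which proves (a).

\step{Step 4: Test maps.}
Write $u_j=(u_j^1,u_j^2)$ and set
\[
 \phi_{\nu,b}=\exp_y\Bigl((\pi k)^{-1/2}\sum_j
 \bigl(u_j^1e+b_ju_j^2e'\bigr)\Bigr).
\]
The gradient properties in (b) follow from those of $u$. For these maps
$\omega_j=\pi^{-1/2}(\gamma^1e+b_j\gamma^2e')$. The area enclosed by $\gamma$
tends to $\pi$, so \eqref{eq:B} gives $B_j=b_jR(e,e')$.
\end{proof}

\section{Constrained minimizers}\label{sec:min}

\subsection{Regularity}
We need the following consequence of Uhlenbeck's theory.

\begin{lemma}\label{lem:regularity}
Let $z\in W^{1,2p}$ be a vector-valued weak solution, on a domain in
$\RR^m$, of
\[
 \diver\mathbf a(x,z,\nabla z)=\mathbf f,\qquad
 \mathbf a(x,z,P)=\partial_P\bigl[a(x)F\bigl(|P|^2_{x,z}\bigr)\bigr].
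\]
Here $a>0$ is smooth, and $|\cdot|_{x,z}$ is induced by smooth metrics on
the domain and the range. Suppose that
$|\mathbf f|\le C_1(1+|\nabla z|^2)^p$. Then $z\in C^{1,\alpha}_{\rm loc}$
for some $\alpha>0$, with bounds that depend only on the coefficients,
$C_1$, and $\|z\|_{W^{1,2p}}$.
\end{lemma}

\begin{proof}
Put $H(P)=(1+|P|^2)^p$ and $G(P)=(1+|P|^2)^{(p-1)/2}P$. Let $\Exc(z,\rho)$
be the integral over $B_\rho$ of the squared deviation of $G(\nabla z)$
from its mean. By \cite{Uhlenbeck,GM,DSV}, there is $\sigma>0$ such that
solutions of $\diver(F'(|\nabla v|^2)\nabla v)=0$ in $B_R$ satisfy, for
$\rho\le R$,
\[
 \int_{B_\rho}H(\nabla v)\le C\Bigl(\frac\rho R\Bigr)^m\int_{B_R}H(\nabla v),
 \qquad
 \Exc(v,\rho)\le C\Bigl(\frac\rho R\Bigr)^{m+\sigma}\Exc(v,R).
\]
After linear changes of variables, these estimates apply to the
homogeneous system with $(x,z)$ frozen at the center of $B_R$. Let $v$
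solve that system with $v=z$ on $\partial B_R$. By minimality,
$\int_{B_R}H(\nabla v)\le C\int_{B_R}H(\nabla z)$. With $\beta=1-m/2p$,
Morrey's inequality gives $\operatorname{osc}_{B_R}z+\sup|z-v|\le CR^\beta$.
Testing the difference of the two systems with $z-v$, and using
monotonicity, yields
\[
 \int_{B_R}|G(\nabla z)-G(\nabla v)|^2\le CR^\beta\int_{B_R}H(\nabla z).
\]
The first decay estimate and the iteration lemma
\cite[Chapter~III]{Giaquinta} give
$\int_{B_R}H(\nabla z)\le CR^{m-\beta/2}$. The second then gives
\[
 \Exc(z,\rho)\le C(\rho/R)^{m+\sigma}\Exc(z,R)+CR^{m+\beta/2}.
\]
A further iteration and Campanato's theorem show that $G(\nabla z)$, and
hence $\nabla z$, is H\"older continuous.
\end{proof}

\subsection{The existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the step system and windows of Proposition~\ref{prop:jumps}, and the
energies of Proposition~\ref{prop:weights}. For a framed map with small
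image, let $T_\phi=D+\ii A_\phi\cdot$, restricted to $\Sigma^+$ if $m$ is
even. Define $b(\phi)\in\RR^r$ by
$b_j(\phi)=(A_\phi,\alpha_j)/(\alpha_j,\alpha_j)$. For a tuple
$\Phi=(\phi_1,\dots,\phi_J)$ of framed maps, define $\cF_{\nu,\Theta}(\Phi)$
by \eqref{eq:energy}, with $|d\Phi|^2=\sum_a|d\phi_a|^2$.

\step{Step 1: The admissible class and a minimizer.}
Choose $y,e,e'$ with $R(e,e')=\mathsf J$; this is possible because $N$ is
nonflat. For the maps of Proposition~\ref{prop:weights}(b), the operators
$T_{\phi_{\nu,b}}$ converge weakly to the family \eqref{eq:family}, and
$b(\phi_{\nu,b})\to b$. By Lemma~\ref{lem:window}, for large $\nu$ there
is a tuple satisfying
\begin{equation}\label{eq:constraint}
 T_{\phi_a}\text{ is singular},\qquad b(\phi_a)\in I_a
 \qquad(1\le a\le J).
\end{equation}
Its energy is less than a constant $C_0$ independent of $\nu$ and
$\Theta$.

Let $\cS_\nu$ be the set of framed maps $\phi$ such that
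$\cF_{\nu,\Theta_\nu}(\phi)\le C_0$, the operator $T_\phi$ is singular, and
$b(\phi)\in\bigcup I_a$. By Proposition~\ref{prop:weights}(a) and
Lemma~\ref{lem:weak}, every sequence $\phi_\nu\in\cS_\nu$ has a subsequence
along which $A_{\phi_\nu}\weak\sum b_j\alpha_j$, where $b$ is a crossing in
one of the windows. Moreover, $\dot A_{\phi_\nu}\weak2\sum b_j\alpha_j$ by
\eqref{eq:radial}, and unit kernel and cokernel elements subconverge in
$L^{p_*}$.

For odd $m$ put $f_1=1$. For even $m$ choose smooth functions $f_j$ equal
to $1$ on the cubes of type $j$ and to $0$ on the other cubes. All
coordinates of the limit $b$ are positive. Arguing by contradiction, we
find $c>0$ such that the following hold for large $\nu$ and all
$\phi\in\cS_\nu$. The point $b(\phi)$ is interior to its window. For odd
$m$,
\begin{equation}\label{eq:odd}
 (\dot\bA_\phi\cdot\Psi,\Psi)\le-c\|\Psi\|_2^2
 \qquad(\Psi=\xi\otimes Z,\ \xi\in\ker T_\phi).
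\end{equation}
For even $m$, the cokernel of $T_\phi$ is spanned by one element $\zeta$,
and
\begin{equation}\label{eq:even}
 \sum_j\bigl|\Rea(\ii f_j\dot A_\phi\cdot\xi,\zeta)\bigr|
 \ge c\|\xi\|_2\|\zeta\|_2\qquad(\xi\in\ker T_\phi).
\end{equation}
Finally,
\[
 c\le\|A_\phi\|_1\le C\diam\phi(M)\,\|d\phi\|_1 ,
\]
and the diameters tend to zero. So for large $\nu$, all $\phi\in\cS_\nu$
are nonconstant and satisfy the last two conditions in
\eqref{eq:conclusions}. Fix such a $\nu$. From now on constants may depend
on $\nu$, but not on $\Theta$.

For $\Theta\ge\Theta_\nu$, minimize $\cF=\cF_{\nu,\Theta}$ among the tuples
with $\cF\le C_0$ that satisfy \eqref{eq:constraint}. A minimizing sequence
subconverges uniformly and weakly in $W^{1,2p}$, and its frames
subconverge. The connection forms then converge weakly in $L^p$, so
\eqref{eq:constraint} passes to the limit by Lemma~\ref{lem:weak}. The
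energy is weakly lower semicontinuous. Hence a minimizer $\Phi$ exists.
Its components lie in $\cS_\nu$, and $\cF(\Phi)<C_0$.

Fix one component $\phi$, and vary it while keeping the others fixed. Every
map near $\phi$ in $W^{1,2p}$ whose operator is singular is a competitor.
Singularity is gauge invariant, so we compute in the coordinates and frame
centered at $\phi(x_0)$. Taking $T_0=T_\phi$, we obtain a $C^1$ map
$\phi'\mapsto E(\phi')=E(T_{\phi'})$. The first variation of the energy is
\[
 \cF'(X)=2\int_M\widehat w\,\langle d\phi,\nabla X\rangle,\qquad
 \widehat w=k^{-1}(1+\Theta\chi)F'\bigl(|d\Phi|^2/k\bigr)>0 .
\]
By \eqref{eq:shrink}, $\cF'(Y)>0$. In the next two steps we find
$\Psi\in\ker\D^\phi$ such that
\begin{equation}\label{eq:multiplier}
 \cF'(X)+(\delta_X\bA\cdot\Psi,\Psi)=0\quad\text{for all }X,\qquad
 \|\Psi\|_2^2\le C\sum_j|\cF'(f_jY)| .
\end{equation}

\step{Step 2: The multiplier in odd dimensions.}
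Fix a unit element $\xi\in\ker T_\phi$, put $\Psi_0=\xi\otimes Z$, and let
$\mu(X)=(\delta_X\bA\cdot\Psi_0,\Psi_0)$. By \eqref{eq:compression}, $\mu$ is
the derivative of $(E(\cdot)\xi,\xi)$ at $\phi$. We claim that no $X$
satisfies both $\mu(X)<0$ and $\cF'(X)<0$.

Otherwise there are maps $\phi'$ arbitrarily close to $\phi$ with
$(E(\phi')\xi,\xi)<0$ and with smaller energy. By \eqref{eq:odd}, $E(\phi_{s_0})$
is positive definite for some $s_0<1$ arbitrarily close to $1$. Fix such an
$s_0$. If $\phi'$ is close enough to $\phi$, then $E(\phi'_{s_0})$ is also
positive definite, where we shrink $\phi'$ toward $\phi(x_0)$. Hence
$E(\phi'_s)$ is singular for some $s\in(s_0,1)$. By \eqref{eq:shrink}, the
competitor $\phi'_s$ has smaller energy than $\phi$. This proves the claim.

The linear functionals $\cF'$ and $\mu$ are therefore dependent. Since
$\cF'(Y)>0$ and $\mu(Y)\le-c$, we have $\cF'+\lambda\mu=0$ with
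$0<\lambda\le\cF'(Y)/c$. Take $\Psi=\sqrt\lambda\,\Psi_0$.

\step{Step 3: The multiplier in even dimensions.}
Here the constraint near $\phi$ is the equation $E=0$ in $\Hom(\cK,\cC)$.
By \eqref{eq:compression}, \eqref{eq:radial}, and \eqref{eq:even}, its
derivative is surjective already on the span of the fields $f_jY$. Every
real linear functional on $\Hom(\cK,\cC)$ has the form
$E\mapsto2\Rea(E\xi,\zeta)$ with $\xi\in\cK$. The Lagrange multiplier rule
thus gives $\xi\in\ker T_\phi$ with
\[
 \cF'(X)+2\Rea(\ii\,\delta_XA\cdot\xi,\zeta)=0\qquad\text{for all }X.
\]
As $\cF'(Y)>0$, we have $\xi\ne0$. Rescale $\xi$ and $\zeta$ reciprocally so
that $\|\xi\|_2=\|\zeta\|_2$, and take $\Psi=(\xi+\zeta)\otimes Z$. Then
$\D^\phi\Psi=0$. Clifford multiplication exchanges the half-spinor bundles,
so the identity in \eqref{eq:multiplier} holds. The bound follows from
\eqref{eq:even}.

\step{Step 4: Smoothness and coupling.}
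By \eqref{eq:force} and \eqref{eq:multiplier}, the components of $\Phi$
weakly satisfy
\begin{equation}\label{eq:EL}
 \D^{\phi_a}\Psi_a=0,\qquad
 \diver(\widehat w\,d\phi_a)=\cR(\phi_a,\Psi_a),
\end{equation}
with the same weight $\widehat w$ for all $a$. The forms $\bA_{\phi_a}$ are
bounded in $L^{2p}$ independently of $\Theta$. Elliptic estimates therefore
give $\Psi_a\in W^{1,2p}$ and $\|\Psi_a\|_{C^0}\le C\|\Psi_a\|_2$. In
coordinates on $N^J$, the map equations form a system as in
Lemma~\ref{lem:regularity}, so $\Phi\in C^{1,\alpha}$. With $d\Phi$ bounded,
this system is uniformly strongly elliptic. Difference quotients and
Schauder estimates, applied alternately with the Dirac equation, show that
$\Phi$, the $\Psi_a$, and $\widehat w$ are smooth. Since $\cF'(Y)>0$ for each
component, $\diver(\widehat w\,d\phi_a)\not\equiv0$.

\step{Step 5: The metric outside $\cO$.}
Write $s=|d\Phi|^2/k$. We have $F'(s)(s+\sqrt s)\le C(F(s)+\sqrt s)$ and
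$s\le F(s)$. The Cauchy--Schwarz inequality and $\cF\le C_0$ give
\[
 |\cF'(f_jY)|\le C\int_M(1+\Theta\chi)\bigl(F(s)+\sqrt s\bigr)
 \le C\sqrt\Theta .
\]
Thus $\|\Psi_a\|_{C^0}^2\le C\sqrt\Theta$ by \eqref{eq:multiplier}. Divide
the map equations by $1+\Theta$ on a fixed neighborhood of $M\setminus\cO$
where $\chi=1$. The coefficients are then independent of $\Theta$, and the
right sides are $O(|d\Phi|)$ uniformly in $\Theta$. So
Lemma~\ref{lem:regularity} bounds $d\Phi$ in $C^\alpha$ near $M\setminus\cO$,
uniformly in $\Theta$. On the same set $\int|d\Phi|^2\le C/\Theta$. Hence
$d\Phi\to0$ uniformly on $M\setminus\cO$ as $\Theta\to\infty$.

Fix $\Theta$ so large that $|d\Phi|^2\le k$ there. Then
$w=k(1+\Theta)^{-1}\widehat w$ equals $1$ outside $\cO$. Multiply each
$\Psi_a$ by $(k/(1+\Theta))^{1/2}$ and apply Lemma~\ref{lem:conformal} to
\eqref{eq:EL}. We obtain $J$ coupled solutions for
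$\widetilde g=w^{2/(m-2)}g$, and they satisfy \eqref{eq:conclusions}.

If two of the maps differed by an isometry of $N$, their vectors $b(\phi_a)$
would agree up to sign. This is impossible, because the windows are
disjoint subsets of $(0,\infty)^r$.
\end{proof}

\section{Higher-dimensional targets}\label{sec:higher}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Here $r=1$. By Proposition~\ref{prop:jumps}, choose $\alpha=\alpha_1$ so that
$D+\ii b\alpha\cdot$ has a window $[0,b']$. Its smallest singular parameter
$b_0>0$ in this window is a crossing. Since $m\equiv3\pmod4$, the bundle
$\Sigma$ has a parallel antiunitary map that commutes with Clifford
multiplication \cite[Section~1.7]{Friedrich}. This map conjugates
$D+\ii b\alpha\cdot$ to $D-\ii b\alpha\cdot$.

Let $B\in\mathfrak{so}(n)$ have operator norm $|B|$. Diagonalizing $B$, we
see that $D+B\alpha\cdot$ is equivalent to a direct sum of operators
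$D+\ii\beta\alpha\cdot$ with $0\le\beta\le|B|$, and that $\beta=|B|$ occurs.
So $D+B\alpha\cdot$ is invertible if $|B|<b_0$. If $|B|=b_0$, it is
singular, and
\begin{equation}\label{eq:definite}
 (B\alpha\cdot\Psi,\Psi)<0\qquad\text{for all nonzero }\Psi
 \text{ in its kernel.}
\end{equation}
In particular, for $B\ne0$ the family $D+bB\alpha\cdot$ has a crossing at
$b=b_0/|B|$.

Choose $y,e,e'$ with $R(e,e')\ne0$. Proposition~\ref{prop:weights}(b) and
Lemma~\ref{lem:window} give, for large $\nu$, a map with $\D^\phi$ singular
and with energy less than a constant $C_0$ independent of $\nu$ and
$\Theta$. For $\Theta\ge\Theta_\nu$, minimize $\cF_{\nu,\Theta}$ among all
framed maps with energy at most $C_0$ and with $\D^\phi$ singular. A
minimizer $\phi$ exists as before. It is nonconstant because $\ker D=0$. By
\eqref{eq:shrink} and minimality, $\D^{\phi_s}$ is invertible for $0\le s<1$.

Consider any sequence of such minimizers with $\nu\to\infty$. Along a
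subsequence, $\bA_\phi\weak B\alpha$. The limit operator is singular, so
$|B|\ge b_0$. By \eqref{eq:radial}, the operators $\D^{\phi_s}$ converge
weakly to $D+s^2B\alpha\cdot$. If $|B|>b_0$, this family has a crossing at
some $s\in(0,1)$. Lemma~\ref{lem:window} would then make $\D^{\phi_s}$
singular for some $s<1$, a contradiction. Hence $|B|=b_0$.

By \eqref{eq:definite} and Lemma~\ref{lem:weak}(b), there is thus $c>0$ with
the following property. For large $\nu$ and all $\Theta\ge\Theta_\nu$, every
minimizer satisfies $\|\bA_\phi\|_1\ge c$ and
\[
 (\dot\bA_\phi\cdot\Psi,\Psi)\le-c\|\Psi\|_2^2\qquad(\Psi\in\ker\D^\phi).
\]
The first inequality gives the lower bound in \eqref{eq:conclusions} as
before, and the second replaces \eqref{eq:odd}. Steps 2, 4, and 5 of the
preceding proof now apply with $\D^\phi$ in place of $T_\phi$ and with
$\Psi_0$ any unit element of $\ker\D^\phi$. They use nothing else about the
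dimension of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:targets}]
Composition with a totally geodesic isometric immersion preserves
\eqref{eq:DH} and coupling. This is \cite[Lemma~2.2]{JZ1}, whose proof does
not depend on the source dimension. So Theorem~\ref{thm:main} gives the
second case of (a). A nonflat locally symmetric space contains a totally
geodesic disk of constant nonzero curvature, tangent to the Lie triple
system spanned by a restricted root and one of its root vectors
\cite{Helgason}. Apply Theorem~\ref{thm:main} to a closed surface of that
constant curvature. For small $\varepsilon$, the image of the solution lies
in a ball that embeds isometrically in the disk. This proves (a).

By \cite{ADH}, a change of the metric inside $\cO$ makes $\dim\ker D$ equal
to the lower bound given by the index theorem. For $m\equiv3\pmod4$ this
bound is zero. Theorem~\ref{thm:general} then gives (b).
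\end{proof}

\end{document}
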